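# Random substitutes: a short proof of sparsification for stochastic generalized assignment

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dughmi, Kalayci and Liu proved that the stochastic generalized assignment problem has $(1-6\epsilon)$-approximate sparsifiers of degree $O(\log^2(1/\epsilon)/(\epsilon^3p))$, given an oracle for the expected optimal value of each bin. We give a short, self-contained proof of a stronger statement, with smaller degree and no oracle. The argument also proves the theorem for their original algorithm. Iterating it gives degree $O(\log^2(1/\epsilon)/(\epsilon p))$. For $p\le 1/2$, we show that this is optimal up to the logarithmic factor.

## 1. Introduction

An instance of the generalized assignment problem (GAP) has a set $E$ of items and $m$ bins. In bin $j$, item $i$ has value $v_{ij}\ge0$ and weight $w_{ij}\ge0$. We write $v_j(S)$ and $w_j(S)$ for sums over a set $S$. We scale every capacity to 1; a bin of capacity 0 is modelled by changing its positive weights to 2. Item $i$ *fits* in bin $j$ if $w_{ij}\le1$.

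An *assignment* consists of disjoint sets $O_1,\dots,O_m$ with $w_j(O_j)\le1$. Its value is $\sum_jv_j(O_j)$, and the set $\bigcup_jO_j$ is called *feasible*. Let $f(X)$ be the largest value of an assignment that uses only items of $X$. Knapsack and multiple knapsack are special cases.

The random set $R$ of *active* items contains each item independently with probability $p\in(0,1]$. Put $\mathrm{OPT}=\mathbb Ef(R)$. A query set $Q\subseteq E$ is chosen before $R$ is seen.

- $Q$ is *$\alpha$-approximate* if $\mathbb Ef(Q\cap R)\ge\alpha\,\mathrm{OPT}$.
- The *degree* of $Q$ is the least $d\ge1$ such that $\mathbf 1_Q/d$ is a convex combination of indicator vectors of feasible sets.

### Previous results

Fix an optimal assignment $(O_j)$ for each $R$, and let $M_j=\mathbb E\,v_j(O_j)$. The main theorem of Dughmi, Kalayci and Liu is the following.

**Theorem A** ([1, Theorem 4]). *Let $\epsilon\in(0,1/6)$. Given an oracle for $M_1,\dots,M_m$, Algorithm 2 of [1] finds a $(1-6\epsilon)$-approximate query set of degree $O\big(\frac{\log^2(1/\epsilon)}{\epsilon^3p}\big)$.*

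To my knowledge, this is the best known bound for GAP and theirs is the only proof. That proof rebuilds the optimum with three reconstruction subroutines, each with its own feasibility and value analysis. It bounds the degree through an LP integrality gap.

With an oracle only for $\mathrm{OPT}$, their degree bound gains a factor $\log m$. For a single knapsack they obtain degree $O\big(\log(1/\epsilon)\log(1/(\epsilon p))/(\epsilon p)\big)$.

Degree $\Omega(1/p)$ is necessary even for choosing one item [2]. Behnezhad [3] proved a lower bound of $\Omega(1/(\epsilon p))$ for the different problem of stochastic matching.

### What is new

The main contribution is the proof, contained entirely in Section 2, of the following stronger guarantee.

**Theorem 1.** *Let $\epsilon\in(0,1/3)$. A deterministic algorithm, using no oracle and running in time polynomial in the input size and $1/\epsilon$, finds a $(1-2\epsilon)$-approximate query set of degree $O\big(\frac{\log(1/\epsilon)}{\epsilon^2p}\big)$.*

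Two ideas make the proof short.

1. **Random substitutes.** Each bin replaces its unqueried optimal items by a random subset of a private reserve. Any given item is rarely chosen, so a bin may take it even if another bin is using it. This replaces the reconstruction subroutines and the charging argument.
2. **Densest items first.** The largest density that a bin leaves behind bounds the value it can miss. The items already taken recover a constant fraction of this bound. This replaces the oracle and the "super buckets" of [1].

Section 3 shows that the same argument proves Theorem A for the original algorithm. Sections 4 and 5 prove two further results, which the short proof does not need.

**Theorem 2.** *In the setting of Theorem 1, one can find a $(1-3\epsilon)$-approximate query set of degree $O\big(\frac{\log^2(1/\epsilon)}{\epsilon p}\big)$.*

**Theorem 3.** *For all $p\le1/2$ and $0<\epsilon\le1/256$, there is a single-knapsack instance on which every $(1-\epsilon)$-approximate sparsifier, even a randomized one, has degree $\Omega\big(\frac1{\epsilon p}\big)$.*

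### Credit

Keeping the lightest items of each value class, and treating items of small value by density, is classical [4, 5]; see also the representative sets of [6]. From [1] I take the use of these classes for stochastic sparsification, and the idea that an extra factor $1/\epsilon$ of redundancy pays for conflicts between bins. Building a query set by repeatedly removing layers appears in [2]. The chain of evictions in Section 4 resembles cuckoo hashing [7]. No result of these papers is used in the proofs.

## 2. The short proof

### One bin

Consider one bin, with values $v_i\ge0$ and weights $w_i\in[0,1]$. The *density* of item $i$ is $v_i/w_i$, or $+\infty$ if $w_i=0$. Let
$$g(X)=\max\{v(Y):Y\subseteq X,\ w(Y)\le1\}.$$

Fix parameters $\gamma\in(0,1)$ and $h\ge1$. A *substitute for $S$ with loss $\ell$* is a random set $T$ such that
$$w(T)\le w(S),\qquad v(T)\ge(1-\gamma)v(S)-\ell,\qquad \Pr[i\in T]\le \frac{w(S)}h\ \text{ for all } i.$$
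The first two inequalities must hold for every outcome of $T$. Substitutes appear only in the analysis, after $R$ has been fixed.

**Lemma 4 (substitution).** *Let $S\neq\emptyset$, $w(S)\le1$ and $w(B)\ge h+1$. In each of the following cases, $B$ contains a substitute for $S$ with loss $\ell$.*

*(i) Each item of $B$ is no heavier than each item of $S$ and has at least $1-\gamma$ times its value, and $\ell=0$.*

*(ii) Each item of $B$ is at least as dense as each item of $S$ and has value at most $\ell$.*

*Proof.* Since $w(B)>0$, either hypothesis forces the items of $S$ to have positive weight. Call $P$ a *piece* if $w(P)\le w(S)$ and $v(P)\ge(1-\gamma)v(S)-\ell$.

Every $B'\subseteq B$ with $w(B')\ge w(S)$ contains a piece. In case (i) we have $|B'|\ge|S|$, and any $|S|$ items of $B'$ form a piece. In case (ii), collect items of $B'$ until their weight is at least $w(S)$. Their value is then at least $v(S)$, so discarding the last item leaves a piece.

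Removing a piece lowers the weight by at most $w(S)$. So we can successively remove
$$\lfloor(h+1)/w(S)\rfloor\ge h/w(S)$$
disjoint pieces from $B$, some possibly empty. Let $T$ be one of them, chosen uniformly at random. ∎

We also need the usual Chernoff estimate. Since $e^{-x}\le1-x/2$ on $[0,1]$, Markov's inequality applied to $e^{-w(H\cap R)}$ gives, for every fixed set $H$,
$$\Pr[w(H\cap R)<h+1]\le e^{h+1}\prod_{i\in H}\Big(1-\frac{pw_i}2\Big)\le e^{h+1-p\,w(H)/2}.\tag{1}$$

**Lemma 5 (reserve).** *Let $0<\delta\le\min(\gamma,1/2)$. From any item set $U$ one can efficiently compute a* reserve *$A\subseteq U$ with*
$$w(A)=O\Big(\frac{(h+\log(1/\delta))\log(1/\delta)}{\gamma p}\Big),$$
*for which there is a function $\ell(R)\ge0$ with the following properties.*

*(a) $\mathbb E\,\ell(R)\le8\delta\;\mathbb E\,g(A\cap R)$.*

*(b) For every $R$, every $S\subseteq U\setminus A$ with $w(S)\le1$ has a substitute in $A\cap R$ with loss $\ell(R)$.*

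*Proof.* Put
$$K=\Big\lceil\frac{\ln(1/\delta)}{\gamma}\Big\rceil,\qquad L=\frac2p\Big(h+1+\ln\frac{K+2}\delta\Big).$$
The *head* of a list is its shortest prefix of weight at least $L$, or the whole list if there is no such prefix.

List $U$ densest first, and let $H_0$ be its head. If $H_0=U$, take $A=U$ and $\ell=0$. Otherwise let $\lambda<\infty$ be the largest density in $U\setminus H_0$. Every subset of $U\setminus H_0$ of weight at most 1 has value at most $\lambda$. Split $U\setminus H_0$ into the following classes:

- for $k=1,\dots,K$, the items with $(1-\gamma)^k\lambda<v_i\le(1-\gamma)^{k-1}\lambda$, listed lightest first;
- the remaining items, which have $v_i\le\delta\lambda$, listed densest first.

Let $A$ be the union of $H_0$ and the heads of these classes. Then $w(A)\le(K+2)(L+1)$, which gives the stated bound.

Call $R$ *good* if every head of weight at least $L$ has active weight at least $h+1$. By (1) and a union bound, $R$ is good with probability at least $1-\delta$. Define $\ell(R)=\delta\lambda$ if $R$ is good, and $\ell(R)=\lambda$ otherwise.

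(a) We have $\mathbb E\,\ell(R)\le2\delta\lambda$. If $R$ is good, then $H_0\cap R$ has a subset with weight in $[1/2,1]$: take one item of weight at least $1/2$ if there is one, and otherwise add items until the weight reaches $1/2$. This subset has value at least $\lambda/2$. Hence $\mathbb E\,g(A\cap R)\ge(1-\delta)\lambda/2\ge\lambda/4$, which proves (a).

(b) If $R$ is not good, $T=\emptyset$ works because $v(S)\le\lambda$. Suppose $R$ is good, and let $X$ be a class that meets $S$. Its head $H$ is not all of $X$, so $w(H\cap R)\ge h+1$. By Lemma 4, $H\cap R$ contains a substitute for $S\cap X$. The loss is $\delta\lambda$ for the last class and 0 for the others. The heads are disjoint, so the union of these substitutes is a substitute for $S$ with loss $\delta\lambda$. ∎

### Many bins

Write $g_j$ for the function $g$ of bin $j$.

**Lemma 6 (combining bins).** *Let $Q$ be the disjoint union of $A_1,\dots,A_m$, where the items of $A_j$ fit in bin $j$ and $w_j(A_j)\le W$.*

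*(a) $Q$ has degree at most $2W+1$.*

*(b) $\sum_j\mathbb E\,g_j(A_j\cap R)\le\mathrm{OPT}$.*

*(c) Let $\gamma=\epsilon$ and $h=1/\epsilon$. Fix $R$ and an optimal assignment $(O_j)$ for $R$. Suppose that, in each bin $j$, the set $O_j\setminus Q$ has a substitute $T_j\subseteq A_j\cap R$ with loss $\ell_j$. Then*
$$f(Q\cap R)\ge(1-\epsilon)f(R)-\sum_j\ell_j.$$

*Proof.* (a) Split $A_j$ into singletons, and keep merging two parts of weight at most $1/2$. This ends with at most $d=\lfloor2W\rfloor+1$ parts, each of weight at most 1. For each $k$, the $k$-th parts of all the bins form an assignment. So $Q$ is a disjoint union of $d$ feasible sets, some possibly empty, and $\mathbf 1_Q/d$ is the average of their indicator vectors.

(b) The best packings of the disjoint sets $A_j\cap R$ together form an assignment of active items.

(c) Let $D=\bigcup_jT_j$, and give bin $j$ the set
$$O'_j=\big((O_j\cap Q)\setminus D\big)\cup T_j .$$
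These sets are disjoint, lie in $Q\cap R$, and satisfy $w_j(O_j')\le w_j(O_j)$. An item belongs to at most one $A_j$, so it lies in $D$ with probability at most $\epsilon$. Averaging over the substitutes gives
$$\mathbb E\,v_j(O'_j)\ge(1-\epsilon)v_j(O_j\cap Q)+(1-\epsilon)v_j(O_j\setminus Q)-\ell_j .$$
Summing over $j$ proves (c). ∎

**Proof of Theorem 1.** Start with $Q=\emptyset$ and make one *pass*:

> For $j=1,\dots,m$: apply Lemma 5 to the items outside $Q$ that fit in bin $j$, and add the resulting reserve $A_j$ to $Q$.

Use $\gamma=\epsilon$, $h=1/\epsilon$ and $\delta=\epsilon/8$. By Lemma 6(a), the degree is $O(\log(1/\epsilon)/(\epsilon^2p))$.

The items of $O_j\setminus Q$ were available to bin $j$ and were not taken, so Lemma 5(b) supplies the substitutes required by Lemma 6(c). By Lemmas 5(a) and 6(b), their losses satisfy
$$\sum_j\mathbb E\,\ell_j(R)\le8\delta\,\mathrm{OPT}=\epsilon\,\mathrm{OPT}.$$
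Hence $\mathbb Ef(Q\cap R)\ge(1-2\epsilon)\mathrm{OPT}$. ∎

## 3. The original algorithm

Theorem 1 already improves every guarantee of Theorem A. For completeness, we check that the argument also covers the particular algorithm of [1].

That algorithm splits the items that fit in bin $j$ into buckets:

- a *small* bucket, with values at most $\epsilon^2M_j$;
- $K=\lceil2\epsilon^{-2}\log\epsilon^{-3}\rceil$ *middle* buckets, each with values within a factor $1+\epsilon^2$ of one another;
- a *super* bucket, whose values all exceed $M_j/\epsilon$.

It runs for $1/\epsilon-1$ rounds (rounded either way). In each round, each bucket queries new items until it has collected weight $\tau/p$ or none remain. The small bucket goes densest first and the others lightest first. Here $\tau=1+a+\sqrt{a^2+2a}$ with $a=\ln\epsilon^{-2}$.

**Proof of Theorem A.** Call the items queried by a bucket its *head*, and let $A_j$ be the union of the heads of bin $j$. Then $w_j(A_j)\le\epsilon^{-1}(K+2)(\tau/p+1)$, so Lemma 6(a) gives the degree bound.

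Since $\epsilon<1/6$, we have $\tau\ge9$ and there are at least $5/(7\epsilon)$ rounds. So if a bucket has an unqueried item, its head has weight at least $6/(\epsilon p)$ and precedes that item in the bucket's order.

Put $\gamma=\epsilon$ and $h=1/\epsilon$. Call $R$ *good for $j$* if all such heads of bin $j$ have active weight at least $h+1$. By (1), this fails with probability at most
$$(K+2)e^{1-2/\epsilon}\le4\epsilon^{-3}e^{1-2/\epsilon}\le\epsilon^2.$$
Write $G_j=\mathbb E\,g_j(A_j\cap R)$. We find a substitute for $O_j\setminus Q$ in two cases.

*The super bucket of bin $j$ has an unqueried item.* Use $T_j=\emptyset$, with loss $\ell_j=v_j(O_j)$. For good $R$, the super head contains an active item, so $G_j\ge(1-\epsilon^2)M_j/\epsilon$. Thus $\mathbb E\,\ell_j=M_j\le2\epsilon G_j$.

*It has none.* Let $\lambda$ be the largest density of an unqueried item that fits in bin $j$, or 0 if there is no such item. For good $R$, Lemma 4 applied bucket by bucket gives a substitute with loss $\epsilon^2M_j$. For other $R$, use $T_j=\emptyset$, with loss $\lambda$.

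The head of the bucket attaining $\lambda$ has all densities at least $\lambda/(1+\epsilon^2)$. As in Lemma 5(a), this gives $G_j\ge\frac{1-\epsilon^2}{2(1+\epsilon^2)}\lambda\ge\lambda/3$. Thus $\mathbb E\,\ell_j\le\epsilon^2M_j+3\epsilon^2G_j$.

In both cases $\mathbb E\,\ell_j\le\epsilon^2M_j+2\epsilon G_j$. Since $\sum_jM_j=\mathrm{OPT}$, Lemma 6(b) and (c) give the ratio $1-3\epsilon-\epsilon^2\ge1-6\epsilon$. ∎

## 4. Nearly optimal degree

In Lemma 6(c), an item evicted from its bin is simply lost, which is why we needed $h=1/\epsilon$. We can instead replace it from another reserve, and continue. Evictions become geometrically rarer, so a constant $h$ suffices and the later replacements can be coarser.

**Proof of Theorem 2.** Let $r=\lceil\log_2(1/\epsilon)\rceil$, $h=4$ and $\delta=\epsilon/(8r)$. Starting from $Q=\emptyset$, make $r$ passes, numbered $s=r-1,\dots,1,0$ in this order. Pass $s$ uses $\gamma=2^s\epsilon<1$. It produces reserves $A_{j,s}$ with loss functions $\ell_{j,s}$.

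The reserves are disjoint, and those of one bin have total weight
$$\sum_{s<r}O\Big(\frac{\log^2(1/\delta)}{2^s\epsilon p}\Big)=O\Big(\frac{\log^2(1/\epsilon)}{\epsilon p}\Big).$$
Lemma 6(a) gives the degree bound. Lemmas 5(a) and 6(b), applied to each pass, give
$$\sum_{s<r}\sum_j\mathbb E\,\ell_{j,s}(R)\le8\delta r\,\mathrm{OPT}=\epsilon\,\mathrm{OPT}.\tag{2}$$

Fix $R$ and an optimal assignment $(O_j)$. Put $D_0=E\setminus Q$. For $s=0,\dots,r-1$ in turn, draw for each bin a substitute $T_{j,s}\subseteq A_{j,s}\cap R$ for $O_j\cap D_s$, and put $D_{s+1}=\bigcup_jT_{j,s}$. Lemma 5(b) applies because the items of $D_s$ were still unqueried at the end of pass $s$. The sets $D_0,\dots,D_r$ are disjoint.

We claim that
$$\Pr[i\in D_s]\le4^{-s}\quad\text{for all } i \text{ and } s.\tag{3}$$
This is trivial for $s=0$. An item can enter $D_{s+1}$ only through the unique reserve $A_{j,s}$ that contains it. By induction, it does so with probability at most
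$$\tfrac14\,\mathbb E\,w_j(O_j\cap D_s)\le4^{-s-1}w_j(O_j)\le4^{-s-1}.$$

Now give bin $j$ the set
$$O'_j=\Big(O_j\setminus\bigcup_{s\le r}D_s\Big)\cup\bigcup_{s<r}T_{j,s}.$$
These sets are disjoint, lie in $Q\cap R$, and satisfy $w_j(O'_j)\le w_j(O_j)$. Only $O_j\cap D_r$ is removed without a substitute, and $2^r\epsilon\ge1$. Therefore
$$v_j(O_j)-v_j(O'_j)\le\sum_{s=0}^r2^s\epsilon\;v_j(O_j\cap D_s)+\sum_{s<r}\ell_{j,s}(R).$$
By (3), the first sum has expectation at most $\sum_s2^{-s}\epsilon\,v_j(O_j)\le2\epsilon\,v_j(O_j)$. Summing over $j$, averaging over $R$ and using (2) gives $\mathbb Ef(Q\cap R)\ge(1-3\epsilon)\mathrm{OPT}$. ∎

## 5. The lower bound

**Proof of Theorem 3.** Choose $N=2^k$ with $1/(256\epsilon)<N\le1/(128\epsilon)$. Take one knapsack of capacity $13N$, left unscaled, with the following items.

- For $s=1,\dots,k$, there are $\lceil s/p\rceil$ *small* items of weight $N/2^s$. Each has value twice its weight.
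- For each integer $y\in[7N,13N]$, there are $\lceil1/p\rceil$ *big* items of weight and value $y$.

No two big items fit together. So a query set $Q$ of degree at most $d$ contains at most $d$ big items.

Let $Z_s$ count the active small items of weight $N/2^s$, and let $X=\sum_sZ_sN/2^s$ be the total active small weight. Then $\mathbb EX\le N\sum_{s\ge1}(s+1)2^{-s}=3N$.

For any $x$, the equation $X=x$ prescribes the parity of $Z_s$ once $Z_{s+1},\dots,Z_k$ are known. The variable $Z_s$ has a given parity with probability at most
$$\tfrac12\big(1+(1-2p)^{\lceil s/p\rceil}\big)\le\tfrac12(1+e^{-2s}).$$
The $Z_s$ are independent, so
$$\Pr[X=x]\le\frac1N\prod_{s\ge1}(1+e^{-2s})\le\frac2N.\tag{4}$$

The value of a packing is its weight plus the weight of its small items. This is at most $13N+X$, so $\mathrm{OPT}\le16N$. Call a big item *perfect* if its weight is $13N-X$. When $X\le6N$, a packing has value $13N+X$ exactly when it consists of all active small items and one perfect item.

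By Markov's inequality and independence, with probability at least $\frac12(1-1/e)\ge\frac14$ we have $X\le6N$ and some perfect item is active. By (4), $Q\cap R$ contains a perfect item with probability at most $2dp/N$. All values are integers, so
$$\mathbb E\big[f(R)-f(Q\cap R)\big]\ge\frac14-\frac{2dp}N .$$
This holds for each $Q$ of degree at most $d$, and hence also for a random such $Q$ independent of $R$.

For a $(1-\epsilon)$-approximation, the left side is at most $16N\epsilon\le1/8$. Hence $d\ge N/(16p)>1/(4096\,\epsilon p)$. ∎
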